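\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eso}{\mathsf{ESO}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\monus}{\mathbin{\dot{-}}}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\dcl}{dcl}

\title[On the Failure of the Main Gap]{On the Failure of the Main Gap in Existential Second-Order Logic}
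\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{existential second-order logic, spectrum function, main gap, pseudo-elementary classes}
\subjclass[2020]{03C45, 03C62, 03C85}

\begin{document}

\begin{abstract}
We show that Shelah's Main Gap does not extend to complete theories in existential second-order logic (or independence logic). For each positive integer $m$ we construct such a theory, in a finite signature and with a decidable $\omega$-stable first-order part, and compute its spectrum in ZFC. It has finitely many models of cardinality at most $\aleph_m$, and exactly $2^\kappa$ models of cardinality $\kappa^{+m}$ for every uncountable $\kappa$. A further theory has exactly $2^{<\lambda}$ models in every cardinal of the form $\lambda=\kappa^{+\omega}$. Under GCH, the first of these theories has exactly $\lambda$ models in every successor cardinal $\lambda\geq\aleph_2$. The same statements hold in every nonempty subclass that is pseudo-elementary in a countable signature.
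\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to measure the complexity of a theory $T$ is by its \emph{spectrum}, the function giving the number $I(T,\lambda)$ of its models of cardinality $\lambda$ up to isomorphism. For complete countable first-order theories, the central result is Shelah's Main Gap \cite[Ch.~XII, Thm.~6.1]{Sh}. One of the following always holds:
\begin{enumerate}[label=(MG\arabic*)]
\item\label{mg1} $I(T,\aleph_\alpha)=2^{\aleph_\alpha}$ for all $\alpha>0$;
\item\label{mg2} $I(T,\aleph_\alpha)<\beth_{\omega_1}(|\alpha|+\aleph_0)$ for all $\alpha>0$.
\end{enumerate}
Hart, Hrushovski and Laskowski \cite{HHL} later listed all the uncountable spectra that occur.

Existential second-order logic, $\eso$, retains the compactness and L\"owenheim--Skolem theorems, so it is a natural place to look for a similar theory. Hyttinen, Puljuj\"arvi and Quadrellaro \cite[Section~7]{HPQ}, coming from team semantics, began the study of spectra of \emph{complete} $\eso$-theories. They showed that a complete first-order theory has exactly one $\eso$-completion, and they proved two categoricity transfer theorems. They also suggested that the stability properties of the first-order part may be the right basis for classifying complete $\eso$-theories. This raises the question whether these theories satisfy the Main Gap.

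The models of an $\eso$-theory form a pseudo-elementary class, and such classes appear among the variants of the Main Gap in Shelah's problem list \cite[4.5]{Sh702}. Without completeness, irregular spectra are easy to obtain. Silver's class of pairs $(A,P)$ with $P\subseteq A$ and $|A|\leq 2^{|P|}$ is the classical example (see \cite{Kei71}). Its irregularity disappears on completion, because one more $\eso$-sentence says that $|P|=|A|$. What is known about sufficiently strong theories looks much more regular. If a countable complete theory is unsuperstable, then every countable expansion has the maximal number of reducts in every uncountable cardinal \cite[Ch.~VIII]{Sh}. If it is $\omega$-stable and lacks the finite cover property, then some countable expansion has only saturated reducts in uncountable cardinals \cite[Ch.~VI]{Sh}, \cite{BGS}. Related results for resplendent and $\kappa$-resplendent models are due to Baldwin \cite{Bal} and Shelah \cite{Sh363}.

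In this article we answer the question negatively. For $1\leq m\leq\omega$ we construct a complete $\eso$-theory $T_m$ in a finite signature, whose first-order part is decidable and $\omega$-stable. For finite $m$, let $\alpha\monus m$ be the least ordinal $\gamma$ with $\alpha\leq\gamma+m$. We prove in ZFC that
\[
I(T_m,\aleph_\alpha)\ \text{is finite for }\alpha\leq m,
\qquad
I(T_m,\aleph_\alpha)=2^{\aleph_{\alpha\monus m}}\ \text{for }\alpha>m,
\]
and that $I(T_\omega,\kappa^{+(\omega+k)})=2^{<\kappa^{+\omega}}$ for all infinite $\kappa$ and finite $k$. It follows that the Main Gap fails for complete $\eso$-theories, unless cardinal arithmetic makes \ref{mg2} true of every class of structures in a countable signature. Under GCH, each $T_m$ has strictly intermediate values on a proper class of cardinals. No countable set of further axioms in further symbols changes these conclusions.

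The idea is to hide a complicated structure behind sets of large finite size. As in Keisler's work on the finite cover property \cite{Kei67}, no expansion can force all pseudofinite sets to have the same cardinality. As in Shelah's examples of the dimensional order property, a relation can be recorded in the sizes of the fibres of a map. A relation recorded by two pseudofinite sizes can be recovered exactly when these sizes have different cardinalities. We split a linear order into $m$ relations, any $m-1$ of which carry no information, and record them by successive sizes. An order of cardinality $\kappa$ can then be recovered only in a model of cardinality at least $\kappa^{+m}$.

The article is organized as follows. Section~\ref{sec:prelim} fixes notation and recalls the results we use. In Section~\ref{sec:blocks} we define the theories $T_m$ and show that all their models arise from models of arithmetic. In Section~\ref{sec:segments} we build models of arithmetic whose initial segments have prescribed cardinalities. Section~\ref{sec:spectrum} contains the computation of the spectra, and our main result is Theorem~\ref{thm:main}. We apply it to the Main Gap in Section~\ref{sec:gap}, and close with an addendum on resplendent models.

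\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}

If $\kappa=\aleph_\beta$, then $\kappa^{+\gamma}=\aleph_{\beta+\gamma}$. We use the notation $I(\,\cdot\,,\lambda)$ also for sentences and for classes of structures. The \emph{coinitiality} of a linear order is the cofinality of its reverse.

We write $\N$ for the standard model of Peano arithmetic $\pa$. If $N\models\pa$ and $x\in N$, then $[x]=\{y\in N\mid y<x\}$, and $\sz{x}$ is the actual cardinality of $[x]$. We define
\[
2_0(x)=x,\quad 2_{h+1}(x)=2^{2_h(x)},\qquad s(0)=2,\quad s(j+1)=s(j)+2_j(s(j)).
\]
Then $\pa$ proves that $s$ is strictly increasing, that $s(j)>j$, and that $s(n^2)\geq 2^{n^2}$ for $n\geq 2$.

\subsection{Existential Second-Order Logic}

Following \cite{HPQ}, an $\eso$-theory is \emph{complete} if any two of its models satisfy the same $\eso$-sentences. Sentences of independence logic have the same expressive power as those of $\eso$ \cite{GV}, so our results apply to that logic as well.

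If $S$ is a first-order theory in a signature containing $\tau$, then $\PC(S)$ is the class of $\tau$-reducts of its models. When $\tau$ is countable, the model class of an $\eso$-theory is $\PC(S)$ for a countable $S$: introduce fresh symbols for the quantified relations of each sentence. We need the following partial converse.

\begin{theorem}[Kleene \cite{Kle}, Craig--Vaught \cite{CV}]\label{thm:cv}
Let $S$ be a recursively axiomatized first-order theory in a finite signature, with no finite models. Then some $\eso$-sentence has exactly the same models as $S$.
\end{theorem}

\subsection{Non-Structure}

Only one result of classification theory enters the computation of the spectra.

\begin{theorem}[Shelah {\cite[Ch.~VIII, Thm.~2.1]{Sh}}]\label{thm:shelah}
Let $S_0\subseteq S_1$ be countable first-order theories, each complete in its own signature, and suppose that $S_0$ is not superstable. For every uncountable $\kappa$ there are $2^\kappa$ models of $S_1$ of cardinality $\kappa$ whose reducts to the signature of $S_0$ are pairwise non-isomorphic.
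\end{theorem}

\section{Blocks and Gates}\label{sec:blocks}

In this section we first describe the structures to be hidden, and then the theories that hide them. We fix $m$ with $1\leq m\leq\omega$. Call $n$ \emph{admissible} if $n\geq2$ and, when $m$ is finite, also $n\geq m$. Put $r(n)=m$ if $m$ is finite, and $r(n)=n$ if $m=\omega$.

\subsection{The Hidden Structures}

The following definition is made inside an arbitrary model of $\pa$.

\begin{definition}
For admissible $n$ we define a set $X_n$ and binary relations $R_{n,i}$ on it, for $i<r(n)$.
\begin{enumerate}
\item If $m=1$, then $X_n=[n]$ and $R_{n,0}$ is the strict order on $[n]$.
\item If $2\leq m<\omega$, then $X_n=[n]\times[n]\times[m-1]$ and
\begin{align*}
R_{n,0}&=\{((x,y,0),(y,z,0))\mid x,y,z<n\},\\
R_{n,i}&=\{((x,y,i-1),(x,y,i))\mid x,y<n\}\quad\text{for }0<i<m-1,\\
R_{n,m-1}&=\{((x,y,m-2),(x,y,m-2))\mid x<y<n\}.
\end{align*}
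\item If $m=\omega$, then $X_n$ is the set of coded functions $[n]\to[n]$, and $R_{n,i}(f,g)$ holds if $f(i)=g(i)$.
\end{enumerate}
We let $\A_n=(X_n,(R_{n,i})_{i<m})$. Thus for $m=\omega$ only the relations with standard index belong to $\A_n$.
\end{definition}

Using positional notation, we identify $X_n$ with an initial segment of $[2^{n^2}]$. In particular $X_n\subseteq[s(n^2)]$. Note that no $R_{n,i}$ is empty or equal to $X_n^2$.

\begin{lemma}\label{lem:hidden}
Let $n$ be a nonstandard element of a model of $\pa$.
\begin{enumerate}
\item If $m$ is finite and $O\subsetneq[m]$, then the isomorphism type of $(X_n,(R_{n,i})_{i\in O})$ depends only on $O$ and $\sz n$.
\item If $m$ is finite, then the isomorphism type of $\A_n$ and the order type of $[n]$ determine each other. There is only one such type with $\sz n=\aleph_0$.
\item If $m=\omega$, $k<\omega$ and $i_1,\dots,i_k<n$ are distinct, then the isomorphism type of $(X_n,R_{n,i_1},\dots,R_{n,i_k})$ depends only on $k$, $\sz n$ and $|X_n|$.
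\item The theory of $\A_n$ is not superstable, and this remains so if isolated points are added to $\A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}\quad
\begin{enumerate}
\item This is clear for $m=1$, so let $m\geq2$. Let $n'$ be an element of a possibly different model, with $\sz{n'}=\sz n$. Choose a bijection $g\colon[n]\to[n']$. The set $\{(x,y)\mid x<y<n\}$ and its complement in $[n]^2$ both have cardinality $\sz n$. Hence there is also a bijection $h\colon[n]^2\to[n']^2$ mapping this set onto the corresponding set for $n'$. Fix $p\in[m]\setminus O$, and map
\[
(x,y,l)\mapsto
\begin{cases}
(g(x),g(y),l)&\text{if }l<p,\\
(h(x,y),l)&\text{if }l\geq p.
\end{cases}
\]
This bijection $X_n\to X_{n'}$ maps $R_{n,i}$ onto $R_{n',i}$ for every $i\neq p$.

\item The structure $\A_n$ is built from the order $[n]$. Conversely, for $m\geq2$, the points $v$ with $R_{n,0}(v,v)$ are those of the form $(x,x,0)$. The point $(x,y,0)$ is the unique $v$ satisfying $R_{n,0}((x,x,0),v)$ and $R_{n,0}(v,(y,y,0))$. Following the relations $R_{n,i}$ with $0<i<m-1$ from this point, we reach $w=(x,y,m-2)$, and $x<y$ if and only if $R_{n,m-1}(w,w)$. So a copy of the order $[n]$ is uniformly definable in $\A_n$.

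The order $[n]$ is discrete and has endpoints. Its quotient by finite distance is dense, as one sees by taking midpoints. If it is countable, it therefore has type $\omega+\mathbb Z\cdot\mathbb Q+\omega^*$.

\item Let $Y$ be the set of $f\in X_n$ vanishing at $i_1,\dots,i_k$. Then $X_n$ is naturally in bijection with $[n]^k\times Y$, and the $k$ relations become equality in the respective coordinates. Since $|Y|\geq\sz n$, we have $|Y|=|X_n|$.

\item For finite $m$, an infinite linear order is definable by (ii). For $m=\omega$, the relations $R_{n,0}\cap\dots\cap R_{n,k}$, $k<\omega$, form a descending chain of definable equivalence relations on $X_n$. Each class splits into infinitely many classes at the next step. \qedhere
\end{enumerate}
\end{proof}

\subsection{The Theories $T_m$}

Let $\tau$ consist of unary predicates $X,G,F$, a binary relation $E$, and unary functions $\pi_0,\pi_1,\pi_2$. A \emph{block} is a $\tau$-structure with the following properties: it is partitioned into nonempty sets $X$, $G$ and $F$; any two elements are $E$-related; $(\pi_0,\pi_1,\pi_2)$ maps $F$ into $X\times X\times G$; and each $\pi_l$ is the identity outside $F$. We call the elements of $X$ \emph{points} and those of $G$ \emph{gates}. The \emph{fibre} over $(x,y,i)$ is the preimage of this triple in $F$. In a disjoint union of blocks, the blocks are the $E$-classes.

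\begin{definition}
Let $N\models\pa$.
\begin{enumerate}
\item For admissible $n\in N$, the block $\B_n$ has points $X_n$ and gates $[r(n)]$. Its fibre over $(x,y,i)$ is a copy of
\[
[s(n^2+i)]\ \text{ if }R_{n,i}(x,y),\qquad [s(n^2+i+1)]\ \text{ otherwise}.
\]
\item In the block $\B_\infty$, the set of points and all fibres are copies of $N$. Its set of gates is $[m]$ if $m$ is finite, and a copy of $N$ if $m=\omega$.
\item The structure $\M(N)$ is the disjoint union of copies of $\B_\infty$ and of all the $\B_n$, with the copies of each indexed by $N$.
\end{enumerate}
We let $T_m$ be the set of $\eso$-sentences true in $\M(\N)$, and $T_m^*$ its first-order part.
\end{definition}

After coding tuples by numbers, $\M(N)$ is defined in $N$ by formulas that do not depend on $N$. Its cardinality is $|N|$.

\begin{proposition}\label{prop:basic}\quad
\begin{enumerate}
\item $T_m^*$ is decidable, and $\M(N)\models T_m^*$ for all $N\models\pa$.
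\item $\M(\N)\in\PC(S)$ for every countable first-order theory $S$ consistent with $T_m^*$.
\item $T_m$ is a complete $\eso$-theory.
\item $T_m^*$ is $\omega$-stable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the recursive set of first-order sentences expressing the following.
\begin{itemize}
\item The structure is a disjoint union of blocks.
\item For each admissible $n\in\N$, infinitely many blocks are isomorphic to the finite block $\B_n$.
\item For each $k\in\N$, every block not isomorphic to some $\B_n$ with $n<k$ has at least $k$ points and at least $k$ elements in each fibre. It has exactly $m$ gates if $m$ is finite, and at least $k$ gates if $m=\omega$.
\end{itemize}
Every $\M(N)$ satisfies $\Sigma$. In a model of $\Sigma$, an infinite block has infinitely many points and only infinite fibres, and it has $m$ gates (infinitely many if $m=\omega$). Hence a countable model of $\Sigma$ with infinitely many infinite blocks is isomorphic to $\M(\N)$.

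Every model of $\Sigma$ has arbitrarily large finite blocks. So, by compactness, a countable theory consistent with $\Sigma$ has a countable model that satisfies $\Sigma$ and has infinitely many infinite blocks. It follows that $\Sigma$ axiomatizes $T_m^*$, and we obtain (i) and (ii). By (ii), an $\eso$-sentence true in some model of $T_m$ is true in $\M(\N)$, and so it belongs to $T_m$. This gives (iii).

For (iv), let $\mathfrak C$ be a nonprincipal ultrapower of $\M(\N)$ over $\omega$. It is $\aleph_1$-saturated, and all its infinite definable sets have cardinality $2^{\aleph_0}$. So its infinite blocks are isomorphic to each other. In such a block, any permutations of the points and of the gates extend to an automorphism, with arbitrary bijections between corresponding fibres.

Let $A\subseteq\mathfrak C$ be countable and closed under the $\pi_l$. It suffices to show that there are countably many orbits over $A$. Only countably many blocks meet $A$. The others fall into countably many isomorphism types, and can be permuted freely within each type. Inside an infinite block, the orbit of $b\notin A$ is determined by which of $X,G,F$ contains $b$, by those $\pi_l(b)$ that lie in $A$, and by whether $\pi_0(b)=\pi_1(b)$. This leaves countably many orbits.
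\end{proof}

The next proposition reduces the study of $T_m$ to the study of models of arithmetic. Its first part will give the upper bounds and its second part the lower bounds.

\begin{proposition}\label{prop:rep}\quad
\begin{enumerate}
\item There is a sentence $\sigma_m\in T_m$ whose models are, up to isomorphism, exactly the structures $\M(N)$ with $N\models\pa$.
\item Let $S$ be a countable first-order theory consistent with $T_m^*$. There is an expansion $\cN$ of $\N$ to a countable signature such that $\M(N)\in\PC(S)$ for all $N\equiv\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}\quad
\begin{enumerate}
\item Add to $\tau$ the symbols of arithmetic and a unary function $h$. Consider the theory saying that the arithmetical part $N$ satisfies $\pa$, and that $h$ is an isomorphism from the $\tau$-part onto $\M(N)$. Apply Theorem~\ref{thm:cv} to it, and quantify the added symbols existentially. Every model of the resulting sentence $\sigma_m$ is isomorphic to some $\M(N)$. Conversely, every $\M(N)$ satisfies $\sigma_m$, because $|\M(N)|=|N|$. In particular $\sigma_m\in T_m$.
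\item Expand $\M(\N)$ to a model of $S$ by Proposition~\ref{prop:basic}. The new relations and functions live on a definable subset of $\N$, so we can add them to $\N$. The theory of the resulting structure $\cN$ says that they satisfy $S$. \qedhere
\end{enumerate}
\end{proof}

\section{Initial Segments of Prescribed Cardinality}\label{sec:segments}

In this section we show that the cardinality of $[s(j)]$ can be made to jump at prescribed places, whatever additional structure is put on $\N$. The methods are classical. Lemma~\ref{lem:stretch} is in the spirit of Paris and Mills \cite{PM}, and Lemma~\ref{lem:end} is a form of the theorems of MacDowell--Specker \cite{MS} and Gaifman \cite{Gai}. We give proofs of the exact versions we need. What matters in the first lemma is that the same function $s$ works for all expansions.

Let $\cN$ be an expansion of $\N$ to a countable signature. We expand it further by binary relations $H_k$ and unary relations $K_k$, for $k<\omega$, and write $H_k(j)=\{y\mid H_k(j,y)\}$. List all partitioned formulas of the enlarged signature as $\phi_k(\vec u;\vec y)$, $k<\omega$, so that $\phi_k$ mentions $H_l$ and $K_l$ only for $l<k$. A set is \emph{$\phi_k$-homogeneous over} $C$ if, for each $\vec c$ from $C$, all increasing tuples from the set give $\phi_k(\vec c;\vec y)$ the same truth value.

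Start from $D_{-1}=0$, $H_{-1}(j)=[s(j+1)]\setminus[s(j)]$ and $K_{-1}=\N$. By recursion on $k$ we choose a number $D_k\geq D_{k-1}$ and interpretations of $H_k$ and $K_k$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} for $j\geq D_k$, the set $H_k(j)\subseteq H_{k-1}(j)$ has $2_{j-D_k}(s(j))$ elements and is $\phi_k$-homogeneous over $[s(j)]$;
\item\label{h2} the set $K_k\subseteq K_{k-1}$ is infinite, and for each $x\in K_k$ the set $K_k\setminus[x+1]$ is $\phi_k$-homogeneous over $[x+1]$.
\end{enumerate}
To obtain \ref{h1}, let $p=|\vec u|$ and $q=|\vec y|$. Ramsey numbers for $q$-element subsets are bounded by an exponential tower whose height depends only on $q$ \cite{ER}. So there is $d$ such that, for all $t\geq2$, every colouring of the $q$-element subsets of a set of size $2_d(t)$ by at most $2^{t^p}$ colours has a homogeneous set of size $t$. Put $D_k=D_{k-1}+d$ and use $t=2_{j-D_k}(s(j))\geq s(j)$. For $j<D_k$ let $H_k(j)=\emptyset$. To obtain \ref{h2}, pick the elements of $K_k$ in increasing order, and thin out the remaining candidates by the infinite Ramsey theorem after each choice.

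From now on $\cN$ includes these relations. It has definable Skolem functions, so in any $N\equiv\cN$ the definable closure $\dcl(C)$ of a set $C$ is an elementary submodel.

\begin{lemma}\label{lem:stretch}
Let $N\equiv\cN$, let $j\in N$ be nonstandard, and suppose that $N=\dcl([s(j)])$. For every $\mu\geq|N|$ there is $N'\succ N$ such that
\begin{enumerate}
\item $N'$ has no new elements below $s(j)$;
\item in $N'$ we have $\sz{s(j+1)}=|N'|=\mu$ and $N'=\dcl([s(j+1)])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $H_k(j)$, $k<\omega$, are infinite and decreasing. By compactness, some elementary extension of $N$ contains distinct elements $a_\xi$, $\xi<\mu$, lying in all of them. Let $N'=\dcl(N\cup\{a_\xi\mid\xi<\mu\})$. Since $a_\xi<s(j+1)$, condition (ii) holds.

Let $z\in N'$ with $z<s(j)$. By the assumption on $N$, we can write $z=f(\vec c,\vec a)$, where $f$ is definable without parameters, $\vec c$ is a tuple of elements of $N$ below $s(j)$, and $\vec a$ is an increasing tuple of the $a_\xi$. Let $\phi_k(\vec u,w;\vec y)$ be the formula $f(\vec u,\vec y)=w$. Choose in $N$ an increasing tuple $\vec b$ from $H_k(j)$ of the same length as $\vec a$. By \ref{h1}, applied in $N'$ with parameters $\vec c,z$, we have $z=f(\vec c,\vec b)\in N$.
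\end{proof}

\begin{corollary}\label{cor:open}
Let $N\equiv\cN$, let $n\in N$ be nonstandard, and let $\kappa\geq\sz{s(n^2)}$. Then $\dcl([s(n^2)])$ has an elementary extension of cardinality $\kappa^{+m}$, with no new elements below $s(n^2)$, in which
\[
\sz{s(n^2+i+1)}=\kappa^{+(i+1)}\quad\text{for all }i<m.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:stretch} successively for $i<m$, with $j=n^2+i$ and $\mu=\kappa^{+(i+1)}$. Each step leaves the segments already treated unchanged. If $m=\omega$, take the union of the resulting chain.
\end{proof}

\begin{lemma}\label{lem:end}
Let $N\equiv\cN$ and let $\theta$ be an infinite cardinal. Then $N$ has an elementary end extension $N'$ of cardinality $|N|+\theta$ such that $N'\setminus N$ has coinitiality $\operatorname{cf}(\theta)$.
\end{lemma}

\begin{proof}
By compactness, an elementary extension of $N$ contains a strictly decreasing sequence $(a_\xi)_{\xi<\theta}$ of elements that lie above $N$ and belong to every $K_k$. Let $N'=\dcl(N\cup\{a_\xi\mid\xi<\theta\})$. It suffices to show that each $z\in N'\setminus N$ exceeds some $a_\xi$.

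Write $z=f(\vec c,\vec a)$ with $\vec c$ from $N$ and $\vec a$ an increasing tuple of the $a_\xi$, and choose $a_\xi$ below all entries of $\vec a$. Suppose that $z\leq a_\xi$. Let $\phi_k(\vec u,w;\vec y)$ be $f(\vec u,\vec y)=w$. By \ref{h2}, we have $f(\vec c,\vec b)=z$ for all increasing tuples $\vec b$ from $K_k$ above $a_\xi$. So $z$ is definable from $\vec c$, as the eventual value of $f(\vec c,\cdot)$ on the unbounded set $K_k$. Then $z\in N$, a contradiction.
\end{proof}

\section{The Spectrum of $T_m$}\label{sec:spectrum}

We now count the structures $\M(N)$. We begin by determining how much of $N$ can be seen in a single block.

\begin{definition}
Let $n$ be a nonstandard element of a model of $\pa$.
\begin{enumerate}
\item The \emph{label} of a gate $i$ of $\B_n$ is the pair $(\sz{s(n^2+i)},\sz{s(n^2+i+1)})$. The gate is \emph{open} if these two cardinals differ.
\item The \emph{floor} of $n$ is $\sz{s(n^2)}$. We call $n$ \emph{flat} if its floor equals $\sz{s(n^2+r(n))}$.
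\item We call $n$ \emph{revealing} if $\B_n$ has at least $m$ open gates. For $m=\omega$ this means infinitely many.
\item The \emph{profile} of $n$ consists of $\sz n$, $|X_n|$, and the number of gates with each label.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:invariants}
Let $N\models\pa$ have cardinality $\aleph_\alpha$, and let $n\in N$ be nonstandard.
\begin{enumerate}
\item The isomorphism type of $\B_n$ determines, and is determined by, two pieces of data: the number of gates with each label, and the isomorphism type of $(X_n,(R_{n,i})_{i\text{ open}})$, where each relation is named by its label.
\item If $n$ is not revealing, then its profile determines the isomorphism type of $\B_n$.
\item For each $\beta<\alpha$ there is at most one non-flat $n$ with floor $\aleph_\beta$, and there are no other non-flat $n$.
\item If $n$ is revealing and has floor $\aleph_\beta$, then $\beta+m\leq\alpha$.
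\end{enumerate}
\end{lemma}

\begin{proof}
Two blocks are isomorphic exactly when there are bijections between their points and between their gates that preserve the cardinalities of the fibres. At a gate that is not open, all fibres have the same cardinality. At an open gate $i$ both cardinals of the label occur, and the smaller one occurs exactly on $R_{n,i}$. The labels are lexicographically nondecreasing in $i$, and the first coordinates of the labels of open gates are strictly increasing. This proves (i) and (iv).

For finite $m$, the profile determines the sequence of labels, and hence the set of open gates. So (ii) follows from (i) and Lemma~\ref{lem:hidden}(i). For $m=\omega$ it follows from (i) and Lemma~\ref{lem:hidden}(iii). Finally, (iii) holds because $n<n'$ implies $n^2+r(n)\leq (n')^2$.
\end{proof}

\subsection{Upper Bounds}

The upper bounds use only the single sentence $\sigma_m$.

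\begin{proposition}\label{prop:upper}\quad
\begin{enumerate}
\item Let $m$ be finite. Then $I(\sigma_m,\aleph_\alpha)$ is finite for $\alpha\leq m$, and at most $2^{\aleph_{\alpha\monus m}}$ for $\alpha>m$.
\item For all ordinals $\delta$ and all $k<\omega$, we have $I(\sigma_\omega,\aleph_k)\leq\aleph_0$ and $I(\sigma_\omega,\aleph_{\delta+\omega+k})\leq2^{<\aleph_{\delta+\omega}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rep}, we have to count the structures $\M(N)$ with $|N|=\aleph_\alpha$. Every isomorphism type of block that occurs in $\M(N)$ occurs exactly $\aleph_\alpha$ times. The finite blocks and the type of $\B_\infty$ do not depend on $N$. By Lemma~\ref{lem:invariants}, the structure $\M(N)$ is therefore determined by:
\begin{enumerate}[label=(\alph*)]
\item the set of profiles of flat elements;
\item for each $\beta<\alpha$, the profile of the non-flat element with floor $\aleph_\beta$, if there is one;
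\item for each $\beta$ such that this element $n$ is revealing, the isomorphism type of $(X_n,(R_{n,i})_{i\text{ open}})$.
\end{enumerate}
A flat profile is given by three infinite cardinals $\leq\aleph_\alpha$. An arbitrary profile is given by two such cardinals and a function from labels to cardinals $\leq\aleph_\alpha$. For finite $m$ the values of this function are at most $m$. So the number of possibilities for (a) and (b) is finite if $\alpha$ and $m$ are finite, countable if $\alpha$ is finite, and at most $2^{|\alpha|}$ if $\alpha$ is infinite.

The structure in (c) belonging to $\beta$ has at most $\aleph_\beta$ elements and at most $\aleph_\beta$ relations, since $X_n$ and $[r(n)]$ are contained in $[s(n^2)]$. Given the profile, there are thus at most $2^{\aleph_\beta}$ possibilities for it. It is present only if $\beta+m\leq\alpha$.

Suppose that $m$ is finite. If $\alpha<m$, then (c) is empty. If $\alpha=m$, then only $\beta=0$ can occur in (c), and Lemma~\ref{lem:hidden}(ii) leaves a single possibility. If $\alpha>m$, let $\gamma=\alpha\monus m$. Then $|\alpha|\leq\aleph_\gamma$, and $\beta+m\leq\alpha$ implies $\beta\leq\gamma$. So the total is at most $(2^{\aleph_\gamma})^{\aleph_\gamma}=2^{\aleph_\gamma}$.

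Suppose that $m=\omega$. If $\alpha$ is finite, then (c) is empty. Let $\alpha=\delta+\omega+k$. As $|\alpha|\leq\aleph_\delta$, there are at most $2^{\aleph_\delta}$ possibilities for (a), (b) and the part of (c) with $\beta<\delta$. If $n$ is revealing with floor $\aleph_\beta\geq\aleph_\delta$, then $\beta+\omega\leq\alpha$ gives $\beta<\delta+\omega$. Every $n'>n$ then has floor at least $\aleph_{\delta+\omega}$, and so is not revealing. Thus at most one $\beta\geq\delta$ occurs in (c), and the total is at most
\[
2^{\aleph_\delta}\cdot\sum_{l<\omega}2^{\aleph_{\delta+l}}=2^{<\aleph_{\delta+\omega}}.\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

Fix a countable first-order theory $S$ consistent with $T_m^*$. Let $\cN$ be given by Proposition~\ref{prop:rep}(ii) and expanded as in Section~\ref{sec:segments}. We first obtain many models from a single revealing element.

\begin{proposition}\label{prop:lower1}
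If $\kappa$ is uncountable, $\kappa^{+m}\leq\aleph_\alpha$ and $|\alpha|\leq\kappa$, then $I(\PC(S),\aleph_\alpha)\geq2^\kappa$.
\end{proposition}

\begin{proof}
Take a model elementarily equivalent to $\cN$, name a nonstandard element $n$, and name the definable relations $R_{n,i}$ for $i<m$. Let $S_1$ be the theory of this structure, and $S_0$ the theory of its reduct to these $m$ relations. In any model $(N,n)$ of $S_1$, this reduct consists of $\A_n$ and $|N|$ isolated points. By Lemma~\ref{lem:hidden}(iv), $S_0$ is not superstable. So Theorem~\ref{thm:shelah} gives $2^\kappa$ models $(N,n)$ of $S_1$ of cardinality $\kappa$ whose structures $\A_n$ are pairwise non-isomorphic.

To each of them apply Corollary~\ref{cor:open}, and then Lemma~\ref{lem:end} with $\theta=\aleph_\alpha$. We obtain $N'\equiv\cN$ of cardinality $\aleph_\alpha$ in which $\A_n$ is unchanged and all gates $i<m$ of $\B_n$ are open. Then $\M(N')\in\PC(S)$. By Lemma~\ref{lem:invariants}(i), the isomorphism type of $\A_n$ can be recovered from that of $\B_n$: take the relations at the first $m$ open gates, in the order of their labels.

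By Lemma~\ref{lem:invariants}(iii), at most $|\alpha|\leq\kappa$ isomorphism types can be recovered in this way from the infinite blocks of a single $\M(N')$. As $2^\kappa$ types are recovered altogether, there are $2^\kappa$ non-isomorphic structures among the $\M(N')$.
\end{proof}

At a limit cardinal and just above it, we need many revealing elements at once. End extensions allow us to choose them independently of each other.

\begin{proposition}\label{prop:lower2}
If $m$ is finite, $\delta>0$ is a limit ordinal and $\alpha\geq\delta$, then $I(\PC(S),\aleph_\alpha)\geq2^{\aleph_\delta}$.
\end{proposition}

\begin{proof}
Choose successor cardinals $\kappa_\xi>\aleph_1$, for $\xi<\operatorname{cf}(\delta)$, that are cofinal in $\aleph_\delta$ and satisfy $\kappa_\xi>\sup_{\zeta<\xi}\kappa_\zeta^{+m}$. Partition $\kappa_\xi$ into $\kappa_\xi$ stationary sets, and let $\mathcal Z_\xi$ be the family of all unions of pieces. Distinct members of $\mathcal Z_\xi$ have stationary symmetric difference, and
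\[
\Big|\prod_\xi\mathcal Z_\xi\Big|=\prod_\xi2^{\kappa_\xi}=2^{\aleph_\delta}.
\]

Given $(Z_\xi)_\xi$ in this product, we build a continuous chain $(N_\xi)_{\xi\leq\operatorname{cf}(\delta)}$ of elementary end extensions, with $N_0=\cN$ and $|N_\xi|<\kappa_\xi$ for $\xi<\operatorname{cf}(\delta)$. Suppose that $N_\xi$ is given, and write $\kappa=\kappa_\xi$.
\begin{enumerate}
\item By Lemma~\ref{lem:end}, build a continuous chain $(P_\varepsilon)_{\varepsilon\leq\kappa}$ of elementary end extensions with $P_0=N_\xi$ and $|P_\varepsilon|<\kappa$ for $\varepsilon<\kappa$. Arrange that $P_{\varepsilon+1}\setminus P_\varepsilon$ has coinitiality $\aleph_1$ if $\varepsilon\in Z_\xi$, and $\aleph_0$ otherwise.
\item Take a proper elementary end extension of $P_\kappa$ of cardinality $\kappa$, and pick an element $n_\xi$ of it outside $P_\kappa$.
\item Apply Corollary~\ref{cor:open} to this model, $n_\xi$ and $\kappa$, and call the result $N_{\xi+1}$.
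\end{enumerate}
Since $P_\kappa\subseteq[s(n_\xi^2)]$, the model $N_{\xi+1}$ is an elementary end extension of $P_\kappa$. It has cardinality $\kappa^{+m}$, so the choice of the $\kappa_\xi$ keeps the required bound on cardinalities at successor and limit stages. Finally, let $N$ be an elementary end extension of $N_{\operatorname{cf}(\delta)}$ of cardinality $\aleph_\alpha$.

We claim that the isomorphism type of $\M(N)\in\PC(S)$ determines each $Z_\xi$. In $N$, the element $n_\xi$ is revealing, and it is the only non-flat element with floor $\kappa=\kappa_\xi$. By Lemmas~\ref{lem:invariants}(i) and~\ref{lem:hidden}(ii), the structure $\M(N)$ therefore determines the order type of $[n_\xi]$. The elements of $[n_\xi]$ with fewer than $\kappa$ predecessors are exactly those of $P_\kappa$. So the order type of $P_\kappa$ is determined as well.

Suppose that $f\colon P_\kappa\to P'_\kappa$ is an order isomorphism, where $P'_\kappa$ comes from a second sequence $(Z'_\xi)_\xi$. Since $\kappa$ is regular and uncountable, $f$ maps $P_\varepsilon$ onto $P'_\varepsilon$ for all $\varepsilon$ in a club. For such $\varepsilon$, the orders $P_\kappa\setminus P_\varepsilon$ and $P'_\kappa\setminus P'_\varepsilon$ have the same coinitiality. Hence $Z_\xi$ and $Z'_\xi$ agree on a club, and so they are equal.
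\end{proof}

We can now put the bounds together.

\begin{theorem}\label{thm:main}
For $1\leq m\leq\omega$, the theory $T_m$ is a complete $\eso$-theory in a finite signature, and its first-order part is decidable and $\omega$-stable. Let $\K$ be the class of models of $T_m$ or, more generally, any nonempty class of models of $\sigma_m$ of the form $\PC(S)$ with $S$ countable.
\begin{enumerate}
\item If $m$ is finite, then $I(\K,\aleph_\alpha)$ is finite for $\alpha\leq m$, and
\[
I(\K,\aleph_\alpha)=2^{\aleph_{\alpha\monus m}}\quad\text{for all }\alpha>m.
\]
\item If $m=\omega$, then for all ordinals $\delta$ and all $k<\omega$,
\[
I(\K,\aleph_k)\leq\aleph_0\quad\text{and}\quad I(\K,\aleph_{\delta+\omega+k})=2^{<\aleph_{\delta+\omega}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is Proposition~\ref{prop:basic}, and the upper bounds are Proposition~\ref{prop:upper}. The models of $\sigma_m$ satisfy $T_m^*$, so $S$ is consistent with $T_m^*$ and the lower bounds above apply.

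In (i), let $\alpha>m$ and $\gamma=\alpha\monus m$. If $\alpha=\gamma+m$, use Proposition~\ref{prop:lower1} with $\kappa=\aleph_\gamma$. Otherwise $\gamma$ is a nonzero limit ordinal, and we use Proposition~\ref{prop:lower2} with $\delta=\gamma$. In (ii), use Proposition~\ref{prop:lower1} with $\kappa=\aleph_{\delta+l}$ for each $0<l<\omega$.
\end{proof}

\begin{remark}
The lower bounds hold for every countable $S$ consistent with $T_m^*$. For finite $m$ and $\alpha>m$, the cardinal $2^{\aleph_{\alpha\monus m}}$ is thus the minimum of $I(\PC(S),\aleph_\alpha)$ over all such $S$. So it is an invariant of the first-order theory $T_m^*$ that does not depend on the finiteness of $\eso$-sentences. It would be the same if second-order quantifiers were allowed in front of arbitrary countable conjunctions.
\end{remark}

\section{Application -- Failure of the Main Gap}\label{sec:gap}

We now compare Theorem~\ref{thm:main} with the first-order situation. One point of cardinal arithmetic needs attention. If $2^{\aleph_\gamma}<\beth_{\omega_1}(|\gamma|+\aleph_0)$ for all $\gamma>0$, then every class of structures in a countable signature satisfies \ref{mg2}, and the dichotomy says nothing. In this case we say that the Main Gap is \emph{vacuous}. Under GCH it is not vacuous, as $\gamma=\omega_1$ shows.

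\begin{corollary}\quad
\begin{enumerate}
\item For finite $m$, the uncountable spectrum of $T_m$ is not that of any complete countable first-order theory.
\item The Main Gap holds for complete $\eso$-theories in finite signatures if and only if it is vacuous.
\item Assume GCH. Then $I(T_1,\lambda)=\lambda$ for every successor cardinal $\lambda\geq\aleph_2$, and $I(T_\omega,\lambda)=\lambda$ for every $\lambda$ of the form $\kappa^{+\omega}$. For each $1\leq m\leq\omega$ there is a proper class of ordinals $\alpha$ with
\[
\beth_{\omega_1}(|\alpha|+\aleph_0)<I(T_m,\aleph_\alpha)<2^{\aleph_\alpha}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}\quad
\begin{enumerate}
\item By the list in \cite{HHL}, a complete countable first-order theory with finitely many models of cardinality $\aleph_1$ has finitely many in each $\aleph_k$, $0<k<\omega$. But $I(T_m,\aleph_1)$ is finite, while $I(T_m,\aleph_{m+1})=2^{\aleph_1}$.
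\item Suppose that $2^{\aleph_\gamma}\geq\beth_{\omega_1}(|\gamma|+\aleph_0)$ for some $\gamma>0$. Then $T_1$ violates \ref{mg1} at $\aleph_1$ and \ref{mg2} at $\aleph_{\gamma+1}$. The converse was noted above.
\item The two equalities are immediate from Theorem~\ref{thm:main}. For the last claim, let $\theta$ be an uncountable cardinal, and form the ordinal sums $\gamma=\theta+\omega_1$ and $\alpha=\gamma+m$. Then $|\alpha|=\theta$, and
\[
\beth_{\omega_1}(\theta)=\theta^{+\omega_1}\leq\aleph_\gamma<I(T_m,\aleph_\alpha)\leq\aleph_\alpha.\qedhere
\]
\end{enumerate}
\end{proof}

\section{Addendum -- Resplendent Models}

A structure is \emph{resplendent} \cite{BS} if it satisfies every $\eso$-formula with parameters that holds in one of its elementary extensions. In \cite[Section~7.1]{HPQ} this property is identified with $\eso$-completeness after all elements are named. Our examples show how much the parameters matter for the spectrum.

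\begin{proposition}
For each $1\leq m\leq\omega$, the theory $T_m^*$ has exactly one resplendent model in each infinite cardinality.
\end{proposition}

\begin{proof}
Existence is standard \cite{BS}. Let $\A\models T_m^*$ be resplendent. Since $T_m^*$ is complete and consistent with $\sigma_m$, some elementary extension of $\A$ satisfies $\sigma_m$. Hence $\A\cong\M(N)$ for some $N\models\pa$. Each infinite definable set is equinumerous with the universe in some elementary extension, and therefore also in $\A$. So every infinite block of $\A$ is isomorphic to $\B_\infty$, and $\A$ is determined by its cardinality.
\end{proof}

\begin{remark}
Our examples leave open whether the Main Gap holds for resplendent models. They also leave room for a weaker dichotomy for complete $\eso$-theories $T$ in finite signatures: if \ref{mg2} fails, must $I(T,\kappa^{+\omega})\geq2^\kappa$ hold for all sufficiently large $\kappa$? Under GCH, the theory $T_\omega$ shows that $\omega$ cannot be replaced here by a finite number.
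\end{remark}

\begin{thebibliography}{99}
\bibitem{Bal} J.~T. Baldwin, The spectrum of resplendency, \emph{J. Symbolic Logic} 55 (1990), 626--636.
\bibitem{BGS} J.~T. Baldwin, R.~Grossberg and S.~Shelah, Transfering saturation, the finite cover property, and stability, \emph{J. Symbolic Logic} 64 (1999), 678--684.
\bibitem{BS} J.~Barwise and J.~Schlipf, An introduction to recursively saturated and resplendent models, \emph{J. Symbolic Logic} 41 (1976), 531--536.
\bibitem{CV} W.~Craig and R.~L. Vaught, Finite axiomatizability using additional predicates, \emph{J. Symbolic Logic} 23 (1958), 289--308.
\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.
\bibitem{Gai} H.~Gaifman, Models and types of Peano's arithmetic, \emph{Ann. Math. Logic} 9 (1976), 223--306.
\bibitem{GV} E.~Gr\"adel and J.~V\"a\"an\"anen, Dependence and independence, \emph{Studia Logica} 101 (2013), 399--410.
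\bibitem{HHL} B.~Hart, E.~Hrushovski and M.~C. Laskowski, The uncountable spectra of countable theories, \emph{Ann. of Math.} 152 (2000), 207--257.
\bibitem{HPQ} T.~Hyttinen, J.~Puljuj\"arvi and D.~E. Quadrellaro, On the model theory of second-order objects, arXiv:2405.03785.
\bibitem{Kei67} H.~J. Keisler, Ultraproducts which are not saturated, \emph{J. Symbolic Logic} 32 (1967), 23--46.
\bibitem{Kei71} H.~J. Keisler, \emph{Model Theory for Infinitary Logic}, North-Holland, 1971.
\bibitem{Kle} S.~C. Kleene, Finite axiomatizability of theories in the predicate calculus using additional predicate symbols, \emph{Mem. Amer. Math. Soc.} 10 (1952), 27--68.
\bibitem{MS} R.~MacDowell and E.~Specker, Modelle der Arithmetik, in \emph{Infinitistic Methods}, Pergamon, 1961, 257--263.
\bibitem{PM} J.~Paris and G.~Mills, Closure properties of countable non-standard integers, \emph{Fund. Math.} 103 (1979), 205--215.
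\bibitem{Sh} S.~Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.
\bibitem{Sh702} S.~Shelah, On what I do not understand (and have something to say), model theory, arXiv:math/9910158.
\bibitem{Sh363} S.~Shelah, On spectrum of $\kappa$-resplendent models, arXiv:1105.3774.
\end{thebibliography}

\end{document}
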